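\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\bu}{\bar u}
\newcommand{\bF}{\bar F}
\newcommand{\Lip}{\mathrm{Lip}}

\title{A short proof of the averaging principle for stochastic reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the averaging principle of Cerrai and Freidlin for a slow reaction-diffusion equation coupled to a fast stochastic one. At each time $t$ we compare the fast component with the solution of the fast equation whose slow variable is frozen, from time zero on, at the deterministic value that the averaged motion takes at $t$. The theorem then follows from a contraction estimate, a variance computation and Gronwall's lemma. No corrector, time partition, tightness argument or a priori bound for the coupled system is used. The coefficients need only be Lipschitz continuous, and the initial data are arbitrary in $L^2$.
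\end{abstract}

\section{Introduction}

Let $\zeta$ be a stationary, rapidly mixing process, let $b$ be bounded and Lipschitz continuous, and put $\bar b(x)=\E\,b(x,\zeta(0))$. If the ordinary differential equations
\[
\dot u^\e(t)=b(u^\e(t),\zeta(t/\e)),\qquad \dot{\bu}(t)=\bar b(\bu(t))
\]
are started at the same point, then
\begin{equation}\label{model}
\begin{split}
u^\e(t)-\bu(t)={}&\int_0^t\big[b(u^\e(s),\zeta(s/\e))-b(\bu(s),\zeta(s/\e))\big]\,ds\\
&+\int_0^t\big[b(\bu(s),\zeta(s/\e))-\bar b(\bu(s))\big]\,ds.
\end{split}
\end{equation}
Gronwall's lemma takes care of the first integral. In the second, $\bu$ is not random, so the integrand is centered and decorrelates over times of order $\e$. Hence this integral is small, and $u^\e\to\bu$. This is the classical argument for a fast motion that does not feel the slow one (see \cite[Chapter 7]{FW}). For stochastic partial differential equations of this uncoupled kind we refer to Cerrai \cite{C2} and de Feo \cite{dF}.

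When the fast motion depends on the slow one, two other methods are in common use. The first builds a corrector from the generator of the fast motion and applies It\^o's formula to it. This is the route of Cerrai and Freidlin \cite{CF}; see also \cite{GSX} and, for a recent finite-dimensional example, \cite{KM}. It requires derivatives of the corrector in both variables. The second method, due to Khasminskii \cite{K}, cuts time into small intervals and on each of them freezes the slow variable at its random value at the left endpoint. It was carried to infinite dimensions by Cerrai \cite{C1}; see also Br\'ehier \cite{B}, Liu, R\"ockner, Sun and Xie \cite{LRSX}, and Pei, Schmalfuss and Xu \cite{PSX}, who combine it with stationary solutions of the frozen equation. The simplest earlier arguments that we know for the system below are of this second type, such as the one in \cite[Section 3]{B}. They need moment bounds for the coupled system and time regularity of its slow component, both uniform in $\e$. They then compare the system with an auxiliary one interval by interval, and balance the mesh against $\e$.

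\medskip

Our aim is to show that the coupled system of \cite{CF} can be treated as directly as \eqref{model}. In $H=L^2(0,L)$ the system reads
\begin{equation}\label{system}
\left\{
\begin{aligned}
du^\e(t)&=\big[Au^\e(t)+F(u^\e(t),v^\e(t))\big]\,dt, & u^\e(0)&=x_0,\\
dv^\e(t)&=\frac1\e\big[Bv^\e(t)+G(u^\e(t),v^\e(t))\big]\,dt+\frac1{\sqrt\e}\,dw(t), & v^\e(0)&=y_0.
\end{aligned}\right.
\end{equation}
Here $A$ and $B$ are second order elliptic operators with boundary conditions, $F$ and $G$ are the reaction terms, and $w$ is a cylindrical Wiener process. Let $v_\e^{x,y}$ solve the second equation with $u^\e$ replaced by a constant $x\in H$ and with initial datum $y$. This frozen equation has a unique invariant measure $\mu^x$, and the averaged equation is
\begin{equation}\label{averaged}
\frac{d\bu}{dt}=A\bu+\bF(\bu),\quad \bu(0)=x_0,\qquad\text{where}\quad \bF(x)=\int_HF(x,y)\,\mu^x(dy).
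\end{equation}

We let the role of $\zeta(t/\e)$ in \eqref{model} be played by
\begin{equation}\label{zeta}
\zeta^\e(t):=v_\e^{x,y_0}(t)\Big|_{x=\bu(t)}.
\end{equation}
Thus each time $t$ has its own frozen equation, which is run on the whole of $[0,t]$ with the noise of \eqref{system}. The fast equation only remembers a past of length about $\e$, so $v^\e-\zeta^\e$ is controlled by $u^\e-\bu$ and by the continuity of the single function $\bu$. The frozen value is deterministic, so the Markov property applies to $F(\bu(t),\zeta^\e(t))$ as it stands. These two observations give the following result.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2} below. For all $x_0,y_0\in H$ and $T>0$,
\[
\lim_{\e\to0}\ \E\sup_{t\in[0,T]}|u^\e(t)-\bu(t)|_H^2=0.
\]
In particular, $\Pro\big(\sup_{t\in[0,T]}|u^\e(t)-\bu(t)|_H>\eta\big)\to0$ for every $\eta>0$.
\end{Theorem}

This contains the main theorem of \cite{CF}, which asserts the convergence in probability for $x_0,y_0\in W^{\alpha,2}(0,L)$, $\alpha>0$, and for smoother coefficients. No lemma of \cite{CF} is used. The proof occupies Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} records two by-products.

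The two lemmas of Section \ref{sec3} are standard for dissipative equations (compare \cite[Section 3]{CF}), and we prove them for completeness. The variance computation in Section \ref{sec4} is the usual one, which also appears in Khasminskii's method. Comparing a system with a same-noise copy driven by its deterministic limit is familiar from propagation of chaos \cite{S}. What we have not found in earlier work is the choice \eqref{zeta}, which makes the remaining steps of the discretization method unnecessary. It relies on the contractivity of the fast equation and on $\bu$ being deterministic, and we make no claim about the more general systems of \cite{C1}.

\section{Assumptions and notations}\label{sec2}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $H$, and $[\varphi]_\Lip$ for the Lipschitz constant of a map $\varphi$. For a random variable $X$ with values in $H$ or $\R$ we put $\|X\|=(\E|X|^2)^{1/2}$. The completed filtration generated by $w$ is $(\F_t)$.

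\begin{Hypothesis}\label{H1}
The operator $A$ generates a strongly continuous semigroup on $H$. The operator $B$ is self-adjoint, with $Be_k=-\alpha_ke_k$ for an orthonormal basis $(e_k)$, and
\[
\la:=\inf_k\alpha_k>0,\qquad \sum_k\alpha_k^{\gamma-1}<\infty\quad\text{for some }\gamma\in(0,1).
\]
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
There are constants $K\ge0$ and $0\le L_g<\la$ such that the maps $F,G:H\times H\to H$ satisfy
\begin{align*}
|F(x,y)-F(x',y')|&\le K\,|x-x'|+K\,|y-y'|,\\
|G(x,y)-G(x',y')|&\le K\,|x-x'|+L_g\,|y-y'|.
\end{align*}
We set $\delta:=\la-L_g>0$.
\end{Hypothesis}

Both hypotheses hold in the setting of \cite{CF}. There $A$ and $B$ are uniformly elliptic of second order on $(0,L)$ and generate analytic semigroups, and the eigenbasis and the bound $\la>0$ are assumed. The eigenvalues of such a $B$, in increasing order, satisfy $\alpha_k\ge ck^2$, so any $\gamma\in(0,1/2)$ will do. The reaction terms are
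\[
F(x,y)(\xi)=f(\xi,x(\xi),y(\xi)),\qquad G(x,y)(\xi)=g(\xi,x(\xi),y(\xi)),
\]
where $f$ and $g$ have bounded first derivatives in their last two arguments, and the derivative of $g$ in the last argument is bounded in absolute value by $L_g<\la$. This gives Hypothesis \ref{H2}.

By Hypothesis \ref{H1} we have $\|e^{tB}\|_{\mathcal L(H)}\le e^{-\la t}$, and by It\^o's isometry the stochastic convolution satisfies
\begin{equation}\label{conv}
w_\e(t):=\frac1{\sqrt\e}\int_0^te^{(t-s)B/\e}\,dw(s),\qquad
\|w_\e(t)\|^2\le\sum_k\frac1{2\alpha_k}<\infty.
\end{equation}
Moreover $\int_0^\infty s^{-\gamma}\sum_ke^{-2\alpha_ks}\,ds<\infty$, which is the standard condition for $w_\e$ to have a version with continuous paths in $H$ \cite[Chapter 5]{DZ}. We fix such a version.

Solutions are understood in the mild sense. For a continuous path $\phi$ in $H$ and $y\in H$, we denote by $v_\e^{\phi,y}$ the solution of
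\begin{equation}\label{fast}
v(t)=e^{tB/\e}y+\frac1\e\int_0^te^{(t-s)B/\e}G(\phi(s),v(s))\,ds+w_\e(t).
\end{equation}
A constant path $\phi\equiv x$ gives the frozen process $v_\e^{x,y}$. System \eqref{system} means that
\begin{equation}\label{slow}
u^\e(t)=e^{tA}x_0+\int_0^te^{(t-s)A}F(u^\e(s),v^\e(s))\,ds,\qquad v^\e=v_\e^{u^\e,y_0}.
\end{equation}
For each path of $w_\e$ these are integral equations with Lipschitz coefficients. Picard iteration therefore gives continuous solutions, unique among locally bounded ones, and shows that $u^\e$, $v^\e$ and $v_\e^{x,y}$ are adapted.

The letter $c$ denotes deterministic constants that depend only on $A,B,F,G$ and, from Section \ref{sec4} on, on $T,x_0,y_0$. They never depend on $\e$.

\section{Preliminary results on the fast motion}\label{sec3}

\subsection{The contraction estimate}

\begin{Lemma}\label{contraction}
For all continuous paths $\phi,\psi$, all $x,y,z\in H$, $t\ge0$ and $\e>0$,
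\begin{gather}
|v_\e^{\phi,y}(t)-v_\e^{\psi,z}(t)|\le e^{-\delta t/\e}|y-z|+\frac K\e\int_0^te^{-\delta(t-s)/\e}|\phi(s)-\psi(s)|\,ds,\label{contr}\\
\|v_\e^{x,y}(t)\|\le c\,(1+|x|+|y|).\label{moment}
\end{gather}
\end{Lemma}

\begin{proof}
Suppose that $a\ge0$ and that $p,q\ge0$ are continuous functions with
\[
p(t)\le D(t):=e^{-\la t/\e}a+\frac1\e\int_0^te^{-\la(t-s)/\e}\big[L_g\,p(s)+q(s)\big]\,ds.
\]
Then $\e D'=-\la D+L_g\,p+q\le-\delta D+q$, and hence
\[
p(t)\le e^{-\delta t/\e}a+\frac1\e\int_0^te^{-\delta(t-s)/\e}q(s)\,ds.
\]
By \eqref{fast} this applies to $p=|v_\e^{\phi,y}-v_\e^{\psi,z}|$, with $a=|y-z|$ and $q=K|\phi-\psi|$, which gives \eqref{contr}. It also applies to $p=|v_\e^{x,y}-w_\e|$, with $a=|y|$ and $q=|G(x,w_\e)|$. In this case $\|q(s)\|\le c(1+|x|)$ by \eqref{conv}, and Minkowski's inequality gives \eqref{moment}.
\end{proof}

In particular, for constant paths and along every path of the noise,
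\begin{equation}\label{lipx}
|v_\e^{x,y}(t)-v_\e^{x',y}(t)|\le\frac K\delta\,|x-x'|.
\end{equation}

\subsection{The invariant measure and the averaged coefficient}

Let $P^x_t\varphi(y)=\E\,\varphi(v_1^{x,y}(t))$ be the transition semigroup of the frozen equation with $\e=1$. Since $\e^{-1/2}w(\e\,\cdot)$ is again a cylindrical Wiener process, the Markov property \cite[Chapter 9]{DZ} takes the form
\begin{equation}\label{markov}
\E\big[\varphi(v_\e^{x,y}(s))\,\big|\,\F_r\big]=\big(P^x_{(s-r)/\e}\varphi\big)(v_\e^{x,y}(r)),\qquad 0\le r\le s.
\end{equation}
By \eqref{moment} it holds for all Lipschitz $\varphi$ with values in $\R$ or $H$. We also use the fact that the probability measures on $H$ with finite first moment form a complete metric space under the distance $\sup_{[\varphi]_\Lip\le1}|\int\varphi\,d\nu-\int\varphi\,d\nu'|$; see \cite[Remark 6.5 and Theorem 6.18]{V}.

\begin{Lemma}\label{ergodic}
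For each $x\in H$ the semigroup $P^x_t$ has a unique invariant probability measure $\mu^x$, and $\mu^x$ has a finite first moment. The map $\bF$ in \eqref{averaged} is Lipschitz continuous, and
\begin{equation}\label{mixing}
\big|P^x_t[F(x,\cdot)](y)-\bF(x)\big|\le c\,(1+|x|+|y|)\,e^{-\delta t},\qquad x,y\in H,\ t\ge0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\varphi:H\to\R$ be Lipschitz. By \eqref{contr}, $[P^x_t\varphi]_\Lip\le e^{-\delta t}[\varphi]_\Lip$. Together with \eqref{moment} this gives, for $s,t\ge0$,
\begin{equation}\label{cauchy}
\begin{split}
|P^x_{t+s}\varphi(y)-P^x_t\varphi(y)|&\le\E\,\big|P^x_t\varphi(v_1^{x,y}(s))-P^x_t\varphi(y)\big|\\
&\le c\,(1+|x|+|y|)\,e^{-\delta t}[\varphi]_\Lip.
\end{split}
\end{equation}
By completeness there is a probability measure $\mu^x$, with finite first moment, such that $P^x_t\varphi(y)\to\int\varphi\,d\mu^x$ as $t\to\infty$ for all Lipschitz $\varphi$. It does not depend on $y$, because $[P^x_t\varphi]_\Lip\to0$. Replacing $\varphi$ by $P^x_s\varphi$ shows that $\mu^x$ is invariant. If $\nu$ is invariant and $\varphi$ is bounded and Lipschitz, then $\int\varphi\,d\nu=\int P^x_t\varphi\,d\nu\to\int\varphi\,d\mu^x$, so $\nu=\mu^x$.

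To get \eqref{mixing}, let $s\to\infty$ in \eqref{cauchy} with $\varphi=\langle F(x,\cdot),h\rangle$, $|h|\le1$. Finally, by \eqref{mixing} and \eqref{lipx},
\begin{align*}
|\bF(x)-\bF(x')|&=\lim_{t\to\infty}\big|\E\big[F(x,v_1^{x,0}(t))-F(x',v_1^{x',0}(t))\big]\big|\\
&\le K(1+K/\delta)\,|x-x'|.\qedhere
\end{align*}
\end{proof}

\section{The averaging result}\label{sec4}

Fix $T>0$ and $x_0,y_0\in H$, and put $M=\sup_{t\le T}\|e^{tA}\|_{\mathcal L(H)}$. As $\bF$ is Lipschitz, equation \eqref{averaged} has a unique mild solution $\bu\in C([0,T];H)$. The process $\zeta^\e$ defined in \eqref{zeta} is adapted, and by \eqref{lipx} it has continuous paths. Set
\[
\Psi^\e(t)=F(\bu(t),\zeta^\e(t))-\bF(\bu(t)),\qquad R^\e(t)=\int_0^te^{(t-s)A}\Psi^\e(s)\,ds.
\]
Subtracting the mild form of \eqref{averaged} from \eqref{slow}, we obtain the analogue of \eqref{model}:
\begin{equation}\label{split}
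u^\e(t)-\bu(t)=\int_0^te^{(t-s)A}\big[F(u^\e(s),v^\e(s))-F(\bu(s),\zeta^\e(s))\big]\,ds+R^\e(t).
\end{equation}
We first estimate the remainder $R^\e$, which does not involve the solution of the coupled system.

\begin{Lemma}\label{remainder}
For all $\e>0$,
\[
\sup_{t\le T}\E\,|R^\e(t)|^2\le c\,\e,\qquad \E\sup_{t\le T}|R^\e(t)|^2\le c\sqrt\e.
\]
\end{Lemma}

\begin{proof}
Let $0\le r\le s\le T$. The point $x=\bu(s)$ is deterministic, and $\Psi^\e(s)=F(x,v_\e^{x,y_0}(s))-\bF(x)$. Hence \eqref{markov} and \eqref{mixing} give
\[
\big|\E[\Psi^\e(s)\,|\,\F_r]\big|\le c\,\big(1+|x|+|v_\e^{x,y_0}(r)|\big)\,e^{-\delta(s-r)/\e}.
\]
By \eqref{moment} and the boundedness of $\bu$, we get $\|\E[\Psi^\e(s)|\F_r]\|\le c\,e^{-\delta(s-r)/\e}$. For $r=s$ this says that $\|\Psi^\e(s)\|\le c$. Since $\Psi^\e(r)$ is $\F_r$-measurable,
\begin{align*}
\E\,|R^\e(t)|^2&=2\int_0^t\!\!\int_0^s\E\,\big\langle e^{(t-s)A}\,\E[\Psi^\e(s)|\F_r],\,e^{(t-r)A}\Psi^\e(r)\big\rangle\,dr\,ds\\
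&\le c\int_0^t\!\!\int_0^se^{-\delta(s-r)/\e}\,dr\,ds\le c\,\e.
\end{align*}

For the second bound, extend $R^\e$ and $\Psi^\e$ by zero to negative times, and let $h>0$. For $t\in[0,T]$ and $s\in[t-h,t]$, the semigroup law gives
\[
|R^\e(t)|\le M\,|R^\e(s)|+M\int_{t-h}^t|\Psi^\e(r)|\,dr.
\]
Squaring, averaging over $s$ and using the Cauchy--Schwarz inequality, we find
\[
|R^\e(t)|^2\le\frac{2M^2}h\int_0^T|R^\e(s)|^2\,ds+2M^2h\int_0^T|\Psi^\e(r)|^2\,dr.
\]
The right-hand side does not depend on $t$, and its expectation is at most $c\,(\e/h+h)$. Take $h=\sqrt\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define the deterministic quantities
\[
\rho_\e(t)=\int_0^{t/\e}e^{-\delta\sigma}\,|\bu(t-\e\sigma)-\bu(t)|\,d\sigma,\qquad \kappa(\e)=\int_0^T\rho_\e(t)\,dt.
\]
Since $\bu$ is continuous and bounded, $\kappa(\e)\to0$ as $\e\to0$ by dominated convergence.

Fix $t\le T$ and apply \eqref{contr} to $\phi=u^\e$ and to the constant path $\psi\equiv\bu(t)$, with $y=z=y_0$. Inserting $\bu(s)$ between $u^\e(s)$ and $\bu(t)$, we get
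\begin{equation}\label{key}
|v^\e(t)-\zeta^\e(t)|\le\frac K\e\int_0^te^{-\delta(t-s)/\e}\,|u^\e(s)-\bu(s)|\,ds+K\rho_\e(t).
\end{equation}
Let $m(t)=\sup_{s\le t}|u^\e(s)-\bu(s)|$, which is finite because the paths are continuous. The right-hand side of \eqref{key} is at most $(K/\delta)\,m(t)+K\rho_\e(t)$. So \eqref{split} yields, path by path,
\[
m(t)\le MK\Big(1+\frac K\delta\Big)\int_0^tm(s)\,ds+MK^2\kappa(\e)+\sup_{s\le T}|R^\e(s)|,\qquad t\le T.
\]
By Gronwall's lemma, $m(T)\le c\,\big(\kappa(\e)+\sup_{s\le T}|R^\e(s)|\big)$. Lemma \ref{remainder} now gives
\begin{equation}\label{final}
\E\sup_{t\le T}|u^\e(t)-\bu(t)|^2\le c\,\big(\kappa(\e)^2+\sqrt\e\,\big),
\end{equation}
which tends to zero. Convergence in probability follows from Chebyshev's inequality.
\end{proof}

\section{Some remarks on the space dimension and on the rate}\label{sec5}

The space dimension entered only through the bound \eqref{conv} and the continuity of $w_\e$. Let $H=L^2(\mathcal O)$, with $\mathcal O\subset\R^d$ bounded and open, and replace $w$ by $Qw$, where $Qe_k=q_ke_k$. Both properties persist if the summability condition in Hypothesis \ref{H1} is replaced by
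\[
\sum_kq_k^2\,\alpha_k^{\gamma-1}<\infty\quad\text{for some }\gamma\in(0,1).
\]
Theorem \ref{main} then holds with the same proof. The approximation scheme and the non-degeneracy condition on $Q$ in \cite[Section 6]{CF} are not needed.

The proof also gives a rate.

\begin{Proposition}
Assume Hypotheses \ref{H1} and \ref{H2}, and suppose that $e^{tA}$ is analytic, as it is in \cite{CF}. Then, for all $x_0,y_0\in H$ and $\e\in(0,1]$,
\[
\sup_{t\le T}\E\,|u^\e(t)-\bu(t)|^2\le c\,\e,\qquad \E\sup_{t\le T}|u^\e(t)-\bu(t)|^2\le c\sqrt\e.
\]
\end{Proposition}

\begin{proof}
For $0<s<t\le T$, analyticity gives
\[
\|e^{tA}-e^{sA}\|_{\mathcal L(H)}\le c\min\{1,(t-s)/s\}\le c\,\sqrt{(t-s)/s}.
\]
As $\bF(\bu)$ is bounded on $[0,T]$, the mild form of \eqref{averaged} then gives $|\bu(t)-\bu(s)|\le c\sqrt{(t-s)/s}$. Therefore
\[
\kappa(\e)\le c\int_0^T\frac1{\sqrt s}\int_s^T\frac1\e\,e^{-\delta(t-s)/\e}\sqrt{t-s}\;dt\,ds\le c\sqrt\e,
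\]
and the second bound follows from \eqref{final}. For the first, let $n(t)=\sup_{s\le t}\|u^\e(s)-\bu(s)\|$, which is finite by \eqref{final}. Take the norm $\|\cdot\|$ in \eqref{key} and \eqref{split}, and use the first estimate of Lemma \ref{remainder}. This gives $n(t)\le c\int_0^tn(s)\,ds+c\sqrt\e$, and Gronwall's lemma concludes the proof.
\end{proof}

The first bound is the strong order $1/2$. Every order below $1/2$ was obtained in \cite[Theorem 1.1]{B} for bounded, twice differentiable coefficients. Order $1/2$ was obtained in \cite{GSX} under smoothness assumptions, and in \cite{dF}, with the supremum inside the expectation, for Lipschitz coefficients when $G$ does not depend on the slow variable.

\begin{thebibliography}{99}

\bibitem{B} C.-E. Br\'ehier, \emph{Strong and weak orders in averaging for SPDEs}, Stochastic Process. Appl. 122 (2012), 2553--2593; arXiv:1202.2708.

\bibitem{C1} S. Cerrai, \emph{A Khasminskii type averaging principle for stochastic reaction-diffusion equations}, Ann. Appl. Probab. 19 (2009), 899--948; arXiv:0805.0294.

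\bibitem{C2} S. Cerrai, \emph{Normal deviations from the averaged motion for some reaction-diffusion equations with fast oscillating perturbation}, J. Math. Pures Appl. 91 (2009), 614--647.

\bibitem{CF} S. Cerrai, M. Freidlin, \emph{Averaging principle for a class of stochastic reaction-diffusion equations}, Probab. Theory Related Fields 144 (2009), 137--177; arXiv:0805.0297.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{dF} F. de Feo, \emph{The order of convergence in the averaging principle for slow-fast systems of stochastic evolution equations in Hilbert spaces}, arXiv:2203.17071.

\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GSX} Y. Ge, X. Sun, Y. Xie, \emph{Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise}, arXiv:2101.09076.

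\bibitem{KM} S. Kassing, A. Miwa, \emph{Strong averaging principle and long-time dynamics for fast-slow SDEs with increasing time-scale separation and degenerate noise}, arXiv:2608.23462.

\bibitem{K} R. Z. Khasminskii, \emph{On the principle of averaging the It\^o's stochastic differential equations}, Kybernetika 4 (1968), 260--279.

\bibitem{LRSX} W. Liu, M. R\"ockner, X. Sun, Y. Xie, \emph{Strong averaging principle for slow-fast stochastic partial differential equations with locally monotone coefficients}, arXiv:1907.03260.

\bibitem{PSX} B. Pei, B. Schmalfuss, Y. Xu, \emph{Almost sure averaging for evolution equations driven by fractional Brownian motions}, arXiv:2306.02030.

\bibitem{S} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

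\end{document}
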